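\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}\newcommand{\z}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\sgl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
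\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cS}{\mathcal S}
\newcommand{\tA}{\mathsf A}\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}\newcommand{\tD}{\mathsf D}
\newcommand{\tE}{\mathsf E}\newcommand{\tF}{\mathsf F}
\newcommand{\tG}{\mathsf G}
\newcommand{\tens}{\otimes}\newcommand{\cart}{\circledcirc}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\id}{id}
\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Linearizable metrizability problems]{The linearizable metrizability
problems\\ of parabolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Calderbank, Slov\'ak and Sou\v cek introduced an algebraic condition for
linearizing the metrizability problem of a parabolic geometry, and classified it
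when the defining distribution is irreducible. We classify this condition for
every parabolic subalgebra of every real semisimple Lie algebra. We also
decide, for every algebraic type of horizontal metric, whether some local change
of the unknown, natural or not, makes the metrizability equation linear. For
modules of the shape they consider, this happens exactly when their
condition holds, two special configurations are absent, and a linear condition on
weights is satisfied.
\end{abstract}
\maketitle

\section{Introduction}

A parabolic geometry of type $G/P$ on a manifold $M$ provides a distribution
$\cH\leq TM$, associated to the socle $\h$ of the $P$-module $\g/\p$, and a
family of Weyl connections~\cite{CS}. It does not provide a subriemannian metric.
Calderbank, Slov\'ak and Sou\v cek~\cite{CSS} proposed to single out the
\emph{compatible} metrics on $\cH$, of any signature: those which are parallel
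along $\cH$ for at least one Weyl connection.

In projective geometry this is the classical metrizability problem. It becomes
linear when the inverse metric is multiplied by a power of its
determinant~\cite{Liouville,EM}, and the same happens in c-projective and
quaternionic geometry~\cite{CEMN,Frost}. The mechanism is isolated in~\cite{CSS}
as a condition on the module $B$ in which the inverse metric takes its values. We
split their definition into two parts. Here $\p_0$ is the reductive quotient of
$\p$, the $\h_\alpha$ are the irreducible summands of $\h\tens\C$, and $c\colon
\h^*\tens S^2\h\to\h$ is the contraction, extended complex linearly.

\begin{defn}
A real $\p_0$-submodule $B\leq S^2\h$ with nondegenerate elements is \emph{block
irreducible} if there are decompositions into submodules $\h=\bigoplus\h_i$ and
$B=\bigoplus B_i$ with each $B_i\leq S^2\h_i$ irreducible. It satisfies the
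\emph{algebraic linearization condition} (ALC) if, in addition,
$(\h_\alpha^*\tens C)\cap\ker c$ is irreducible or zero for all $\alpha$ and all
irreducible summands $C$ of the $B_i\tens\C$.
\end{defn}

In~\cite{CSS}, a linearization is constructed under a strengthening of this
condition, the \emph{strong} ALC, and the main theorem lists the cases of the ALC
with $\h$ irreducible (see also~\cite{P1,P2}). For reducible $\h$ only examples
are given. Two questions remain: what is the full list, and can a different
substitution succeed where this method does not? We answer both.

Our first result (Theorem~\ref{t:lin}) concerns metrics of an arbitrary algebraic
type, and arbitrary local changes of the unknown, which may depend on the point of
$M$ and need not be equivariant. It says that the metrizability equation can be
made linear if and only if the stabilizer of the metric belongs to an explicit
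list. The answer does not depend on the curvature, and whenever a linearization
exists, so does an equivariant one.

Our second result (Theorem~\ref{t:class}) classifies the ALC with no assumption on
$\h$, for all real semisimple $\g$. The modules satisfying it are the sums of
pieces of twelve kinds, which we call tiles, placed on the Dynkin diagram
according to one rule. Specialized to irreducible $\h$, this recovers the tables
of~\cite{CSS} with some corrections (Remark~\ref{r:compare}; we refer throughout
to the arXiv version).

The two results combine in Theorem~\ref{t:sharp}, which describes the linearizable
block irreducible modules. The ALC is necessary, and it is sufficient if $B$
contains a positive definite element. In general a further condition is needed,
and we determine it exactly. The strong ALC turns out to be neither necessary nor
sufficient.

Section~\ref{s:bg} fixes notation. Section~\ref{s:lin} treats the general
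linearization problem, Section~\ref{s:class} the classification, and
Section~\ref{s:sharp} the relation between them. We end with examples in
Section~\ref{s:ex}.

\section{Background and notation}\label{s:bg}

\subsection{Horizontal Weyl connections}

Let $\g$ be a real semisimple Lie algebra and $\p$ a parabolic subalgebra. Simple
ideals of $\g$ lying in $\p$ act trivially on $\g/\p$, and we assume there are
none. Fix a corresponding grading of $\g$, so that $\p_0=\g_0$, $\h=\g_{-1}$ and,
by the Killing form, $\h^*=\g_1$. A parabolic geometry has an underlying principal
$P_0$-bundle $\cG_0$. All we use about its Weyl connections is that, if $\nabla$
is one of them, then their restrictions to $\cH$ are exactly
\[
\hat\nabla_Z=\nabla_Z+[Z,\Upsilon],\qquad Z\in\cH,
\]
where $\Upsilon$ runs through the sections of $\cH^*$
(see~\cite[Proposition~5.1.6]{CS}).

\subsection{Crossed nodes and factors}

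From now on, Lie algebras and modules are complexified without change of notation,
unless we call them real. We identify a Cartan subalgebra of $\p_0$ with its dual
by the Killing form. Let $\Sigma$ be the set of crossed nodes of the Dynkin
diagram. Write $\p_0=\z\oplus\p_0^{ss}$, where $\z$ is the centre, and let
$\lambda^0\in\z$ denote the orthogonal projection of a weight $\lambda$. Both the
$\alpha^0$ and the fundamental weights $\omega_\alpha$, for $\alpha\in\Sigma$, are
bases of $\z$. Complex conjugation acts on highest weights by an automorphism
$\sigma$ of the diagram, with $\sigma^2=1$ and $\sigma\Sigma=\Sigma$.

We call the simple ideals $\s$ of $\p_0^{ss}$ \emph{factors}. They correspond to
the components of the uncrossed part of the diagram. A crossed node $\alpha$ is a
\emph{neighbour} of $\s$, written $\alpha\sim\s$, if it is joined to that
component. Since the diagram has no cycles, two distinct crossed nodes are
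neighbours of at most one common factor. We have
$\h=\bigoplus_{\alpha\in\Sigma}\h_\alpha$, where $\h_\alpha$ has highest weight
$-\alpha$, and
\[
\h_\alpha=\bigotimes_{\s\sim\alpha}U_{\alpha,\s}
\]
with $U_{\alpha,\s}$ a nontrivial irreducible $\s$-module. In such formulae we
suppress the action of $\z$. Further, $[\h_\alpha,\h_\beta^*]=0$ for
$\alpha\neq\beta$. As $\p_0$ acts faithfully on $\h$, the brackets
$[\h_\alpha,\h_\alpha^*]$ span $\p_0$.

The letters $E,E'$ denote defining modules of factors $\sgl(E),\sgl(E')$. We write
$\Delta_n$ for a spin or half-spin module of $\so(n)$, where $n=5$ or $n\geq7$;
statements about $\so(8)$ are understood up to triality. The Cartan product is
denoted by $\cart$.

\subsection{First order operators}\label{ss:first}

We recall the Casimir computation of~\cite{Fegan,SS}. For irreducible modules $U$
and $W$, put
\[
N(U,W)=(U^*\tens W)/(U^*\cart W),
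\]
and extend this additively in $W$. It is nonzero exactly when some factor acts
nontrivially on both modules. For any $\p_0$-module $W$, define an endomorphism of
$\h^*\tens W$ by
\begin{equation}\label{eq:Phi}
\Phi(\Upsilon\tens w)=[\,\cdot\,,\Upsilon]\,w=-\sum_iY^i\Upsilon\tens Y_iw,
\end{equation}
where $Y_i,Y^i$ are dual bases of $\p_0$. Suppose $W$ is irreducible and $W^*$ has
highest weight $\lambda$. Then $\Phi$ acts on $\h_\alpha^*\cart W$ by the scalar
$(\lambda,\alpha)$. It acts by different scalars on the other summands of
$\h_\alpha^*\tens W$, since their Casimir eigenvalues are strictly smaller.

We call such a $W$ \emph{normalized} if $\dim W>1$ and $(\lambda,\alpha)=0$ for
all $\alpha\in\Sigma$, and use the same word for direct sums of these, including
the zero module. Each nontrivial irreducible $\p_0^{ss}$-module has a unique
normalized extension to $\p_0$. For normalized $W$ we have
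$\Phi(\h_\alpha^*\tens W)\cong N(\h_\alpha,W)$, and
\[
\cD v=\nabla v|_{\cH}\mod\im\Phi
\]
is independent of $\nabla$. This is the first BGG operator. Finally,
$\alpha^0-\alpha$ is the highest weight of $\h_\alpha$ for $\p_0^{ss}$, so for
normalized irreducible $W$,
\begin{equation}\label{eq:support}
(\lambda,\alpha^0)\neq0\iff\text{$\alpha$ is a neighbour of a factor acting
nontrivially on $W$.}
\end{equation}

\section{The linearization principle and its converse}\label{s:lin}

\subsection{Linearizability}\label{ss:lin}

Let $Q$ be a real manifold with an action of $P_0$. The cases of interest are the
set $B^\times$ of real nondegenerate elements of a submodule $B\leq S^2\h$, and a
single orbit in $B^\times$. If $\cH$ is bracket-generating and $M$ is connected,
parallel transport along horizontal curves keeps a compatible metric in one orbit,
its \emph{algebraic type}. Thus the metrizability problem splits into one problem
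for each orbit.

For $u\in Q$, let
\[
\cS_u=\{Z\mapsto[Z,\Upsilon]\cdot u\mid\Upsilon\in\h^*\}\leq\h^*\tens T_uQ.
\]
Trivialize $\cG_0$ locally, and let $\theta$ be the connection form of a Weyl
connection. The compatibility equation for a map $u\colon M\to Q$ is
\begin{equation}\label{eq:met}
(du+\theta\cdot u)|_{\cH}\in\cS_u.
\end{equation}
Since $\dim\cS_u$ is constant on orbits, a solution with values in one orbit
admits a smooth choice of $\Upsilon$.

\begin{defn}
We say $Q$ is \emph{linearizable} at $u_0$ if, near some point $(x_0,u_0)$ of
$M\times Q$, there is a local diffeomorphism $(x,u)\mapsto(x,v)=(x,f(x,u))$ into
$M\times\R^d$ which transforms~\eqref{eq:met}, as a condition on $1$-jets, into a
linear system $a_1(x)\,dv+a_0(x)\,v=a(x)$.
\end{defn}

At $(x_0,u)$, the values of $du$ allowed by~\eqref{eq:met} form an affine space
modelled on $\{A\mid A|_{\cH}\in\cS_u\}$. For a linear system the corresponding
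vector space is $\ker a_1(x_0)$, whatever the value of $v$. So $f(x_0,\cdot)$ is a
\emph{flat chart}: a chart on $Q$ in which $\cS_u$ is constant. The values of the
elements of $\cS_u$ span the tangent space of the orbit of $u$. In a flat chart
the orbits are therefore locally parallel affine subspaces, and each inherits a
flat chart.

\subsection{Regular vectors}

A vector $w$ in a normalized module $W$ is \emph{regular} if $\cS_w=\im\Phi$.
Equivalently, the maps $\h_\alpha^*\to N(\h_\alpha,W)$ induced by
$\Upsilon\mapsto\Upsilon\tens w$ are all onto. On the open set of regular vectors,
\eqref{eq:met} is the linear equation $\cD v=0$. This is the principle
of~\cite{CSS}, and we begin by finding all its instances.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|l|l|}
\hline
&$\s$&$U$&$W$&$N(U,W)$&$w$\\
\hline
(a)&$\sgl(E)$&$S^kE$, $k\geq1$&$E$&$S^{k-1}E^*$&nonzero\\
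(b)&$\sgl(E)$&$E$&$S^2E$&$E$&nondegenerate\\
(c)&$\sgl(E)$, $\dim E\geq4$ even&$E$&$\Lambda^2E$&$E$&nondegenerate\\
(d)&$\so(n)$&$\Delta_n$&$\C^n$&(half-)spin&non-null\\
\hline
\end{tabular}
\smallskip
\caption{Regular vectors for one factor}\label{tab:reg}
\end{table}

\begin{lem}\label{l:simple}
Let $U=U_{\alpha,\s}$, let $W$ be a nontrivial irreducible $\s$-module, and let
$w\in W$. The map $U^*\to N(U,W)$ induced by $w$ is onto exactly in the cases of
Table~\textup{\ref{tab:reg}}.
\end{lem}

For almost grassmannian geometries, row (a) appears in~\cite{Guo}.

\begin{proof}
In the listed cases the map is contraction or Clifford multiplication with $w$,
and it is onto exactly for the stated $w$.

Suppose conversely that it is onto. For dual bases of $\s$ and a suitable scalar
$t$, the endomorphism $t-\sum Y^i\tens Y_i$ of $U^*\tens W$ has kernel $U^*\cart
W$. Its image is a nonzero submodule which, by hypothesis, lies in $U^*\tens(\C
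w+\s w)$. Hence $\C w+\s w=W$, that is, $W$ is prehomogeneous for $\C\oplus\s$. By
the classification of Sato and Kimura~\cite{SK}, such a module is, up to an
automorphism of $\s$, among the following: $\Lambda^iE$, $S^2E$ or $S^3\C^2$ in
type $\tA$; $\C^n$ or $\Delta_n$ for $\so(n)$; $\C^{2n}$ for $\symp(2n)$;
$\Lambda^3_0\C^6$ for $\symp(6)$; and the modules of dimension $7$, $27$, $56$ of
$\tG_2$, $\tE_6$, $\tE_7$. The Dynkin diagrams show that $U$ is also in this list,
with $\Delta_n$ occurring only for $n=5,7,8,10,12,14$. We need $\dim N(U,W)\leq\dim
U$.

Let $\s=\sgl(E)$ and $n=\dim E$. After exchanging $E$ and $E^*$ if necessary, the
possibilities are as follows, where $2\leq j\leq n-2$, and $k\leq2$ unless $n=2$.
\[
\begin{array}{lll}
U&W&N(U,W)\\ \hline
S^kE&S^mE&S^{k-1}E^*\tens S^{m-1}E\\
S^kE&\Lambda^iE\quad(2\leq i<n)&S^{k-1}E^*\cart\Lambda^{i-1}E\\
S^kE&S^2E^*\quad(n\geq3)&\text{contains }S^kE^*\cart\Lambda^{n-2}E\\
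\Lambda^jE\quad&\Lambda^iE\quad(i+j\leq n)\quad&\Lambda^{j-1}E^*\tens\Lambda^{i-1}E\\
\Lambda^jE&S^2E&\Lambda^{j-1}E^*\cart E
\end{array}
\]
For $1\leq p\leq n-2$ we have $\dim E^*\cart\Lambda^pE=n\binom np-\binom
n{p-1}\geq\frac23(n+1)\binom np$. Comparing dimensions leaves only $W=E$, and
$U=E$ with $W=S^2E$ or $\Lambda^2E$. If $U=\Lambda^jE$ and $W=E$, the image is
killed by a second contraction with $w$, so the map is not onto. The other cases
give (a)--(c).

Let $\s$ have another type, so that $4\leq\dim U<\dim\s$. If $W\cong U^*$ then
$N(U,W)$ contains $\Lambda^2U^*$, and if $W\cong U\not\cong U^*$ it contains $\s$.
For the two half-spin modules of $\so(12)$ it contains $\Lambda^3\C^{12}$. All of
these are too large. There remain $\{U,W\}=\{\C^n,\Delta_n\}$, where $N(U,W)$ is a
(half-)spin module, and $\{U,W\}=\{\C^6,\Lambda^3_0\C^6\}$, where it is
$\Lambda^2_0\C^6$. Apart from (d), the dimension bound leaves
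$(U,W)=(\Lambda^m_0\C^{2m},\C^{2m})$ for $\symp(2m)$ with $m=2,3$. These are again
excluded by a second contraction.
\end{proof}

Call a factor $\s$ \emph{active} in $W$ if $W_\s:=\s W\neq0$, and let $w_\s$ be
the component of $w$ in $W_\s$.

\begin{prop}\label{p:reg}
A vector $w$ in a normalized module $W$ is regular if and only if no crossed node
is a neighbour of two active factors, and each active factor $\s$ satisfies one of
the following.
\begin{itemize}
\item[(i)] $W_\s$ is irreducible under $\s$, and $(U_{\alpha,\s},W_\s,w_\s)$
appears in Table~\textup{\ref{tab:reg}} for every $\alpha\sim\s$.
\item[(ii)] $\s=\sgl(E)$, $U_{\alpha,\s}=E$ for every $\alpha\sim\s$, and
$W_\s=E\tens L$, where $2\leq\dim L\leq\dim E$ and $w_\s$ has rank $\dim L$.
\end{itemize}
In \textup{(ii)}, either $\p_0^{ss}$ acts trivially on $L$, or $L=E'$ for a second
factor $\s'=\sgl(E')$ with $\dim E'=\dim E$ and $W_{\s'}=W_\s$.
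\end{prop}

\begin{proof}
Let $w$ be regular. Its component in any summand of $W$ is then regular. Suppose
$\alpha$ is a neighbour of two active factors $\s_1,\s_2$.

Assume first that both act nontrivially on one irreducible summand $W_1\tens W_2$,
and write $\h_\alpha=U_1\tens U_2$; here the index $1$ refers to $\s_1$ and the
index $2$ to all other factors. Put $t_i=\dim U_i\dim W_i$ and $n_i=\dim
N(U_i,W_i)$, so that $0<n_i<t_i$. As $U_i^*$ is a quotient of $N(U_i,W_i)\tens
W_i^*$, we have $n_it_i\geq(\dim U_i)^2$. Hence
\[
\dim N(\h_\alpha,W_1\tens W_2)=t_1t_2-(t_1-n_1)(t_2-n_2)
>\max(n_1t_2,n_2t_1)\geq\dim\h_\alpha,
\]
which contradicts regularity. So $\s_1,\s_2$ act on different summands. The two
corresponding maps on $\h_\alpha^*=U_{\alpha,\s_1}^*\tens U_{\alpha,\s_2}^*\tens
R^*$ have the form $\pi_1\tens1\tens1$ and $1\tens\pi_2\tens1$. The nonzero map
$\pi_1\tens\pi_2\tens1$ factors through both, so they are not jointly onto. This
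is again a contradiction.

Once no node is a neighbour of two active factors, regularity means that
$U_{\alpha,\s}^*\to N(U_{\alpha,\s},W_\s)$ is onto for all active $\s$ and all
$\alpha\sim\s$. Lemma~\ref{l:simple} applies to each $\s$-irreducible summand of
$W_\s$. In rows (b)--(d) there is only one summand, by dimension. In row (a) the
map is $p\mapsto(\partial_{w_1}p,\dots,\partial_{w_m}p)$ on polynomials of degree
$k$. Since derivatives commute, for $m\geq2$ this is onto exactly when $k=1$ and
the $w_j$ are independent. This gives (i) and (ii).

Finally, if a factor $\s'$ acts nontrivially on $L$, then it also satisfies (ii),
say $W_{\s'}=E'\tens L'$, and $\dim E\leq\dim L'\leq\dim E'\leq\dim L\leq\dim E$.
\end{proof}

\subsection{Affine actions}

Next we consider flat charts in which $\p_0$ acts by affine maps.

\begin{lem}\label{l:affine}
Let $\p_0$ act affinely on a complex vector space $T$, and suppose
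$\cS_v\leq\cS_{v_0}$ for all $v\in T$. After a change of origin, the action is the
product of a normalized module $W$ and an affine action on a space $T'$ on which
$\p_0^{ss}$ acts trivially. Writing $v_0=(w,t)$, the vector $w$ is regular, and
\begin{equation}\label{eq:split}
\cS_{v_0}\cap(\h_\alpha^*\tens T)=\Phi(\h_\alpha^*\tens W)\oplus
\bigl(\h_\alpha^*\tens(\alpha^0\cdot t)\bigr).
\end{equation}
For each $\alpha$, at least one of these two summands is zero.
\end{lem}

\begin{proof}
By Whitehead's lemma $\p_0^{ss}$ has a fixed point, which we take as the origin
(and which can be chosen real if the action is). Let $W=\p_0^{ss}T$ and let $T'$
be the space of fixed vectors. Since $\z$ commutes with $\p_0^{ss}$, the action is
a product and is linear on $W$. The hypothesis gives $\Phi(\h^*\tens
W)\leq\cS_{v_0}$, so $\Phi$ has rank at most $\dim\h_\alpha$ on $\h_\alpha^*\tens
W$.

Let $W_1\tens L$ be an isotypic component of $W$ for $\p_0^{ss}$.
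By~\eqref{eq:Phi}, $\Phi$ acts on $(\h_\alpha^*\cart W_1)\tens L$ as $1\tens A$,
where $A$ is a scalar minus the action of $\alpha^0$ on $L$. Since
$\dim\h_\alpha^*\cart W_1>\dim\h_\alpha$, we get $A=0$. Thus $W$ is normalized.
Projecting $\im\Phi\leq\cS_{v_0}$ to $W$ shows that $w$ is regular. The central
part of $[Z,\Upsilon]$ is $-\Upsilon(Z)\alpha^0$ for $\Upsilon\in\h_\alpha^*$,
which gives~\eqref{eq:split}. The left side of~\eqref{eq:split} has dimension at
most $\dim\h_\alpha$, and the last assertion follows.
\end{proof}

\begin{defn}
A \emph{model} is a triple $(W,w,X)$, where $W$ is a real $\p_0$-module with
normalized complexification, $w\in W$ is regular, and $X$ is a vector space of
real characters of $\p_0$ which vanish on $\alpha^0$ for every neighbour $\alpha$
of an active factor. Its \emph{stabilizer} is
\[
\{Y\in\p_0\mid Yw=0\text{ and }\chi(Y)=0\text{ for all }\chi\in X\}.
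\]
\end{defn}

Proposition~\ref{p:reg} lists all models.

\subsection{The general criterion}

We now show that arbitrary substitutions achieve no more than the models do.

\begin{thm}\label{t:lin}
Let $Q$ be a homogeneous space of $P_0$, for example an algebraic type of
horizontal metric, and let $\fk\leq\p_0$ be the stabilizer of $u_0\in Q$. On any
parabolic geometry of type $G/P$, the following are equivalent\textup:
\begin{enumerate}
\item $Q$ is linearizable at $u_0$\textup;
\item $Q$ has a flat chart at $u_0$\textup;
\item $\fk$ is the stabilizer of a model $(W,w,X)$.
\end{enumerate}
In that case there is a $\p_0$-equivariant chart $u\mapsto(v,y)\in W\times X^*$,
with $\p_0$ acting on $X^*$ by translations, in which~\eqref{eq:met} reads
\begin{equation}\label{eq:linear}
\cD v=0,\qquad dy(Z)+\theta(Z)|_X\in\C\,\alpha^0|_X\quad
\text{for all $\alpha\in\Sigma$ and $Z\in\cH_\alpha$},
\end{equation}
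where $\cH_\alpha\leq\cH\tens\C$ corresponds to $\h_\alpha$.
\end{thm}

\begin{proof}
We saw in \S\ref{ss:lin} that (1) implies (2). Assume (3). For $v$ near $w$ and
any $y$,
\[
\cS_{(v,y)}=\im\Phi\oplus\bigoplus_{\alpha\in\Sigma}\h_\alpha^*\tens\alpha^0|_X.
\]
The values of this space span $W\oplus X^*$, so the action is transitive near
$(w,0)$. Its stabilizer there is $\fk$, so it is locally isomorphic to the action
on $Q$. This gives~\eqref{eq:linear} and hence (1).

Now assume (2), and centre the chart at $u_0=0\in\R^d$. Let $T=\C^d$, and regard
the vector field $\xi_Y$ of $Y\in\p_0$ as a $T$-valued function. The constant
space $\cS\leq\h^*\tens T$ is a direct sum of subspaces
$\cS^\alpha\leq\h_\alpha^*\tens T$. Its values span $T$, and
\begin{equation}\label{eq:bound}
\dim\cS^\alpha\leq\dim\h_\alpha.
\end{equation}
Consider the associative algebra and the Lie algebra
\[
\cA=\{A\in\End T\mid A\cS\leq\cS\},\qquad
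\q=\{(Y,A)\in\p_0\oplus\gl(T)\mid(Y\tens1+1\tens A)\cS\leq\cS\}.
\]
The family $\cS_u$ is equivariant and constant, so $(Y,d_v\xi_Y)\in\q$ for all $Y$
and $v$. Thus $\q\to\p_0$ is onto with kernel $\cA$, and
$d_v\xi_Y-d_0\xi_Y\in\cA$. We shall show that these differences vanish, except on
one-dimensional direct factors of the action.

\smallskip\emph{Step 1: semisimple quotients.}
The algebra $\q$ acts on $\cA$ by derivations. It therefore preserves the Jacobson
radical $J$, and kills the central idempotents of $\cA$ and of $\cA/J$. Let $\bar
T=K\tens K'$ be the isotypic component of $T/JT$ belonging to a simple factor
$\End K$ of $\cA/J$. It is a quotient $\q$-module of $T$. Hence the Taylor series
of the $\xi_Y$ at $0$ descend to a formal action $\bar\xi$ on $\bar T$. Let
$\bar\cS^\beta\leq\h_\beta^*\tens\bar T$ be the image of $\cS^\beta$.

If $\dim K'=1$, then $\bar\cS^\beta$ is stable under $\End\bar T$ and $\q$, so it
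is $0$ or $\h_\beta^*\tens\bar T$.

If $\dim K'\geq2$, we use the classical fact that $\End K\tens1$ has zero
prolongation. Indeed, let $q\colon S^2\bar T\to\bar T$ satisfy $q(t,\cdot)\in\End
K\tens1$ for all $t$. For independent $a,b\in K'$ we have $q(x\tens a,x'\tens
b)\in(K\tens a)\cap(K\tens b)=0$, so $q=0$. Thus $\bar\xi$ is affine, and
Lemma~\ref{l:affine} applies to it.

\smallskip\emph{Step 2: the nonlinear terms.}
For $\alpha\in\Sigma$, put
\[
\cI^\alpha=\{b\in\h_\alpha^*\tens\cA\mid b\,t\in\cS^\alpha\text{ for all }t\in T\}.
\]
This is a $\q$-stable $\cA$-bimodule. Differentiating the relation
$\xi_{[\,\cdot\,,\Upsilon]}(v)\in\cS^\alpha$ shows that
\begin{equation}\label{eq:diff}
d_v\xi_{[\,\cdot\,,\Upsilon]}-d_0\xi_{[\,\cdot\,,\Upsilon]}\in\cI^\alpha
\qquad\text{for }\Upsilon\in\h_\alpha^*.
\end{equation}
Let $\cI$ be a minimal nonzero $\q$-stable sub-bimodule of $\cI^\alpha$, and let
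$\fa$ be the ideal of $\cA$ spanned by the values of its elements. We claim that
$\fa$ is spanned by a central idempotent of rank one.

By minimality $\cI J=0$, and only one simple factor $\End K$ of $\cA/J$ acts
nontrivially on the right. So the elements of $\fa$ factor through the
corresponding quotient $\bar T$.

Suppose first that $\fa\not\leq J$. The image of $\cI$ in $\h_\alpha^*\tens\End K$
is a nonzero $\q$-stable bimodule, and so is everything. Hence
$\bar\cS^\alpha=\h_\alpha^*\tens\bar T$. By~\eqref{eq:bound}, $\dim\bar T=1$ and
$\cS^\alpha\to\bar\cS^\alpha$ is bijective. Any $A\in\fa\cap J$ maps $\cS^\alpha$
into the kernel of this bijection, so $A\cS^\alpha=0$. Since $A$ factors through
$\bar T$, this gives $A=0$. Thus $\fa\cong\End K=\C$ is spanned by an idempotent
of rank one, which is central because $\fa$ is an ideal.

Suppose instead that $\fa\leq J$, and choose $\beta$ with $\fa\cS^\beta\neq0$. Then
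$\bar\cS^\beta\neq0$, and $\fa\cS^\beta$ lies in the kernel of
$\cS^\beta\to\bar\cS^\beta$, so
\begin{equation}\label{eq:sum}
\dim\fa\cS^\beta+\dim\bar\cS^\beta\leq\dim\h_\beta.
\end{equation}
In particular $0<\dim\bar\cS^\beta<\dim\h_\beta$. By Step~1, the action on $\bar T$
is affine. By Lemma~\ref{l:affine} and Proposition~\ref{p:reg}, only row (a) of
Table~\ref{tab:reg} is compatible with these inequalities. So
$\h_\beta=S^kE\tens R$, the linear part of the action on $\bar T$ has a summand
$E\tens L$, and
\[
\bar\cS^\beta=(S^{k-1}E^*\cdot\id_E)\tens L\tens R^*,
\]
where the dot is multiplication of polynomials on $E$.

The pairs $(Y,A)\in\q$ with $Y\in\p_0^{ss}$, for which $A$ induces $d\bar\xi_Y$ on
$\bar T$, form a Lie algebra mapping onto $\p_0^{ss}$. By Levi's theorem this map
splits. Thus $T$ becomes a $\p_0^{ss}$-module such that $T\to\bar T$ is
equivariant and $\cI$ and $\fa$ are submodules. Let $D\leq\Hom(E,T)$ be the
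nonzero submodule spanned by the maps $x\mapsto A(x\tens l)$, for $A\in\fa$ and
$l\in L$. Then $\fa\cS^\beta=(S^{k-1}E^*\cdot D)\tens R^*$. With $n=\dim E$, we
obtain
\[
\tfrac1k\dim D\,\dim S^{k-1}E\leq\dim(S^{k-1}E^*\cdot D)
\leq\dim S^kE-\dim S^{k-1}E=\tfrac{n-1}k\dim S^{k-1}E.
\]
The second inequality is~\eqref{eq:sum}. For the first, fix bases and a monomial
order, and multiply the $\dim D$ leading monomials of $D$ by all monomials of
degree $k-1$; each product arises at most $k$ times.

Hence $\dim D<n$, and $\sgl(E)$ acts trivially on $D$. By Schur's lemma, the
evaluation map $D\tens E\to T$ is then injective. Let $D'\leq\h_\alpha^*\tens D$
be the nonzero submodule spanned by the maps $x\mapsto b(x\tens l)$, for $b\in\cI$
and $l\in L$. The contraction $D'\tens D^*\to\h_\alpha^*$ is nonzero, hence onto,
while $D'\tens E$ embeds in $\cS^\alpha$ by the definition of $\cI^\alpha$.
Therefore
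\[
\dim\cS^\alpha\geq n\dim D'\geq n\dim\h_\alpha/\dim D>\dim\h_\alpha.
\]
This contradicts~\eqref{eq:bound}, and the claim is proved.

\smallskip\emph{Step 3: conclusion.}
Let $e_0$ be the sum of all central idempotents of rank one in $\cA$. It is a real
idempotent commuting with $\q$. By Step~2, $(1-e_0)\cI^\alpha=0$ for every
$\alpha$. By~\eqref{eq:diff}, the fields $(1-e_0)\xi_Y$ therefore define an affine
action on $(1-e_0)T$.

Let $e$ be a central idempotent of rank one. The kernel of $Y\mapsto e\xi_Y(0)$ is
the stabilizer of a formal action on the line $eT$, so it is a subalgebra
$Y_0^\perp$ of codimension one in $\p_0$. The subspace $Y_0\h_\alpha^*\cong
e\cS^\alpha$ is $0$ or $\h_\alpha^*$ for each $\alpha$, by Step~1. As $Y_0^\perp$
is a subalgebra, $[Y_0^\perp,Y_0]\leq\C Y_0$. If $Y_0$ were not central, then
$[\p_0,Y_0]$, having even dimension, would have dimension two, and $[Y,Y_0]=Y_0$
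for some $Y$. Then $Y_0$ would act nilpotently on $\h^*$, and nontrivially on some
$\h_\alpha^*$, which is impossible. So $Y_0\in\z$.

It follows that $Y\mapsto e_0\xi_Y(0)$ vanishes on $\p_0^{ss}$, and defines an
action on $e_0T$ by translations. Together with the action on $(1-e_0)T$, this is
a real affine action on $T$, with stabilizer $\fk$ at $0$. It satisfies the
hypothesis of Lemma~\ref{l:affine} at $v_0=0$, because
$\cS=e_0\cS\oplus(1-e_0)\cS$. In the notation of that lemma, let $X$ be spanned by
the real coordinates of the map $Y\mapsto Y\cdot t$. Then $(W,w,X)$ is a model
with stabilizer $\fk$.
\end{proof}

\section{Classification of the ALC with arbitrary $\h$}\label{s:class}

Write $\h_\alpha\h_\beta$ for the image of $\h_\alpha\tens\h_\beta$ in $S^2\h$.
For $I\subseteq\Sigma$, put $\h_I=\bigoplus_{\alpha\in I}\h_\alpha$. Let
$\Gamma_I$ be the subdiagram formed by $I$ and all factors with a neighbour in
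$I$. A \emph{tile} on $I$ is a submodule $B_I\leq S^2\h_I$ appearing in
Table~\ref{tab:tiles}.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|l|l|}
\hline
Type&$(\Gamma_I;I)$&$\h_I$&$B_I$\\
\hline
1&$(\tA_1;1)$; $(\tF_4;4)$; $(\tB_\ell;1)$, $\ell\geq2$;&$R$&$\C r$\\
&$(\tC_\ell;2)$, $(\tD_\ell;1)$, $\ell\geq3$&&\\
\hline
2&$(\tA_\ell;1)$, $(\tB_\ell;\ell)$, $\ell\geq2$; $(\tG_2;1)$&$E$&$S^2E$\\
\hline
3&$(\tB_\ell;k)$, $2\leq k<\ell$;&$E\tens R$, $\dim E=k$&$S^2E\tens r$\\
&$(\tD_\ell;k)$, $2\leq k\leq\ell-2$&&\\
\hline
4&$(\tA_\ell;2)$, $\ell\geq5$ odd;&$E\tens R$, $\dim R=2$&$\Lambda^2E\tens r$\\
&$(\tC_\ell;k)$, $4\leq k<\ell$, $k$ even&$E\tens R$, $\dim E=k$&\\
\hline
5&$(\tC_4;2)$&$\Delta_5\tens R$&$\C^5\tens r$\\
\hline
6&$(\tE_6;1)$&$\Delta_{10}$&$\C^{10}$\\
\hline\hline
7&$(\tD_\ell;\ell-1,\ell)$, $\ell\geq3$; $(\tB_3;1,3)$&$E\oplus E$&$S^2E$\\
\hline
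8&$(\tD_\ell;\ell-1,\ell)$, $\ell\geq5$ odd&$E\oplus E$&$\Lambda^2E$\\
\hline
9&$(\tE_6;1,6)$&$\Delta_8^+\oplus\Delta_8^-$&$\C^8$\\
\hline
10&$I=\{\alpha,\beta\}$, $\dim E=\dim E'$&$(E\tens F)\oplus(E'\tens F^*)$
&$E\tens E'$\\
\hline\hline
11&$(\tD_4;2)$, two factors exchanged by $\sigma$&$E\tens\bar E\tens\C^2$
&$S^2E\oplus S^2\bar E$\\
\hline
12&$I=\{\alpha,\beta,\sigma\beta\}$, $\sigma\alpha=\alpha$,
&$(E\tens F)\oplus(E'\tens F^*)$&$E\tens(E'\oplus\bar E')$\\
&$\dim E=2\dim E'$&${}\oplus(\bar E'\tens F^*)$&\\
\hline
\end{tabular}
\smallskip
\caption{The tiles}\label{tab:tiles}
\end{table}

The table uses Bourbaki's numbering, with $\tD_3=\tA_3$, and is read up to
isomorphisms of marked diagrams. The symbol $r$ denotes a nonzero element of
$R\tens R$ fixed by $\p_0^{ss}$. In types 7--10, $I$ consists of two nodes
$\alpha,\beta$ and $B_I\leq\h_\alpha\h_\beta$. In type~12, $I$ consists of three
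nodes and $B_I\leq\h_\alpha\h_\beta\oplus\h_\alpha\h_{\sigma\beta}$.

In types 10 and 12, $\Gamma_I$ need not be connected. If $\alpha$ and $\beta$ are
neighbours of a common factor $\s$, then $F=U_{\alpha,\s}$, and otherwise $F=\C$.
The tile is embedded using $\id_F$. In these two types only, we also allow $E$ and
$E'$ to be one-dimensional, the corresponding factor then being absent.

\begin{thm}\label{t:class}
Let $\p$ be any parabolic subalgebra of a real semisimple Lie algebra. A real
submodule $B\leq S^2\h$ satisfies the ALC if and only if its complexification is a
sum of tiles $\bigoplus_IB_I$ over a partition of $\Sigma$, subject to the
following rule\textup:
\begin{itemize}
\item[(A1)] a factor acting nontrivially on an irreducible summand
$C\leq\h_\alpha\h_\beta$ of $B$ has no neighbours other than $\alpha$ and $\beta$.
\end{itemize}
Every $\sigma$-invariant sum of tiles of this kind is the complexification of such
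a $B$.
\end{thm}

\subsection{Proof of Theorem~\ref{t:class}: reduction to one block}\label{ss:red}

Let $B$ be block irreducible. The spaces $\h_\alpha\h_\beta$ have distinct central
weights, so each irreducible summand $C$ of $B$ lies in one of them. We then call
$\alpha$ and $\beta$ \emph{partners}. Each $B_i$ complexifies to $C$ or
$C\oplus\bar C$, where $\bar C\leq\h_{\sigma\alpha}\h_{\sigma\beta}$. The sets
$\{\alpha,\beta\}$ and $\{\sigma\alpha,\sigma\beta\}$ are equal, disjoint, or
share one node fixed by $\sigma$. Hence partnership divides $\Sigma$ into classes
$I$ of three shapes:
\begin{itemize}
\item one node, which is its own partner;
\item two nodes, each the only partner of the other;
\item a triple $\{\alpha,\beta,\sigma\beta\}$, where the partners of
$\alpha=\sigma\alpha$ are $\beta$ and $\sigma\beta$, and these have no other
partner.
\end{itemize}
Accordingly $B=\bigoplus B_I$, where $B_I\leq S^2\h_I$ has nondegenerate elements
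and equals $C$ or $C\oplus\bar C$.

The contraction vanishes on $\h_\gamma^*\tens C$ for $\gamma\neq\alpha,\beta$, and
maps $\h_\alpha^*\tens C$ onto $\h_\beta$. So the ALC is equivalent to (A1)
together with
\begin{itemize}
\item[(A2)] $\h_\alpha^*\tens C$ and $\h_\beta^*\tens C$ have at most two
irreducible summands each.
\end{itemize}
By (A2), $\Hom_{\p_0}(\h_\alpha^*\tens C,\h_\beta)$ is one-dimensional, so $C$
occurs only once in $S^2\h$.

Every tile satisfies (A2), by Table~\ref{tab:reg}. It also has nondegenerate
elements, given by invertible tensors or by Clifford multiplication with non-null
vectors. By multiplicity one, a sum of tiles whose highest weights are permuted by
$\sigma$ is real. Its nondegenerate elements form a nonempty Zariski open set, and
so include real ones. It is block irreducible, with one block for each
$\sigma$-orbit of tiles. This proves sufficiency and the last assertion.

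Conversely, assume (A1) and (A2). Each of $\alpha,\beta$ is a neighbour of at most
one factor acting nontrivially on $C$, since two would give at least four summands
in (A2). If $\alpha\neq\beta$, a factor having just one of them as a neighbour
always acts nontrivially on $C$. This leaves four possibilities.
\begin{itemize}
\item[(P1)] $\alpha=\beta$ and $C$ is a line.
\item[(P2)] $\alpha=\beta$, $\h_\alpha=U\tens R$ with $U=U_{\alpha,\s}$, and
$C=C'\tens r$ with $C'\leq U\tens U$ nontrivial.
\item[(P3)] $\alpha\neq\beta$, $\h_\alpha=U_{\alpha,\s}$,
$\h_\beta=U_{\beta,\s}$, and $\s$ acts nontrivially on $C$.
\item[(P4)] $\alpha\neq\beta$, $\h_\alpha=U\tens F$, $\h_\beta=U'\tens F^*$ and
$C=U\tens U'$. Here $F$ is as in the table, and each of $U,U'$ is trivial or
belongs to a single further factor.
\end{itemize}
In (P4), if $U$ belongs to $\s$, then (A2) gives $\End U=\C\oplus\s$, so
$\s=\sgl(U)$. The same holds for $U'$.

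\subsection{Proof of Theorem~\ref{t:class} when $B_I$ is irreducible}
\label{ss:irred}

Now $C$ has a nondegenerate element $w$, and $\dim\h_\alpha=\dim\h_\beta$. Thus
(P4) gives type~10. In (P2) and (P3), $\h_\beta$ is too small to be the Cartan
product $\h_\alpha^*\cart C$, so $N(\h_\alpha,C)=\h_\beta$. Contraction with $w$
maps onto it. Lemma~\ref{l:simple} therefore places us in row (b), (c) or (d) of
Table~\ref{tab:reg}.

In (P3), rows (b) and (c) require $U_{\alpha,\s}=U_{\beta,\s}=E$. Both nodes are
then attached to the same end of $\s$, which gives types 7 and 8. Row (d) requires
both to be attached to spin nodes of $\so(n)$. In a Dynkin diagram this happens
only for $n=8$, with $\Gamma_I=\tE_6$. This is type~9.

In (P1), $\h_\alpha$ must carry an invariant symmetric form. In (P2), $R$ must be
self-dual, and $r$ and $C'$ must be both symmetric or both skew. Recall that
$\C^n\leq\Delta_n\tens\Delta_n$ is symmetric for $n=10$, skew for $n=5,7,14$, and
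absent for $n=8,12$. We go through the connected diagrams with one cross.

For $(\tA_\ell;k)$ we have $\h_\alpha=\C^k\tens\C^{\ell+1-k}$. For node $k$ in
types $\tB$, $\tC$, $\tD$, the module $\h_\alpha$ is the product of $\C^k$ with an
orthogonal or symplectic vector module, apart from $S^2\C^\ell$ for
$(\tC_\ell;\ell)$ and $\Lambda^2\C^\ell$ for the spin nodes of $\tD_\ell$. The
$\sgl(k)$-module $\C^k$ is orthogonal for $k=1$, symplectic for $k=2$, and
otherwise not self-dual. These facts give exactly the classical entries of types
1--5.

In the exceptional diagrams, $\h_\alpha$ is one of
\begin{align*}
\tG_2&:\ \C^2,\ S^3\C^2;\qquad\qquad
\tF_4:\ \Lambda^3_0\C^6,\ \C^2\tens S^2\C^3,\ \C^3\tens\C^2,\ \Delta_7;\\
\tE_\ell&:\ \Delta_{2\ell-2},\ \Lambda^3\C^\ell,\
\C^2\tens\Lambda^2\C^{\ell-1},\ \C^2\tens\C^3\tens\C^{\ell-3},\
\Lambda^2\C^5\tens\C^{\ell-4},\\
&\phantom{:}\ \ \Delta_{10}\tens\C^{\ell-5},\ \C^{27}\tens\C^{\ell-6}\
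(\ell\geq7),\ \C^{56}\ (\ell=8).
\end{align*}
Of these, only $\Delta_7$ is orthogonal, and only $\C^2$ and $\Delta_{10}$ meet
the requirements of (P2). They give the remaining entries of types 1, 2 and 6.

\subsection{Proof of Theorem~\ref{t:class} when $B_I=C\oplus\bar C$}

Suppose $I$ is a triple. In (P3), $\s$ would be the only factor adjacent to
$\alpha=\sigma\alpha$. It would then be $\sigma$-stable and have $\sigma\beta$ as
a neighbour, contrary to (A1). So (P4) holds. Nondegeneracy forces
$\dim\h_\alpha=2\dim\h_\beta$, and we obtain type~12.

Otherwise $C$ and $\bar C$ lie in the same space $\h_\alpha\h_\beta$, and are not
isomorphic, by multiplicity one. In (P1) and (P4) the nodes determine $C$, so we
are in (P2) or (P3).

If $\sigma\s=\s$, then $\sigma$ moves some node of $\s$ and preserves
$\{\alpha,\beta\}$. The involutions of $\tA_\ell$, $\tD_\ell$ and $\tE_6$ leave
only the following possibilities for $U_{\alpha,\s}\tens U_{\beta,\s}$:
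\[
E\tens E^*,\qquad\C^{2m}\tens\C^{2m}\ \text{ for }\so(2m),\ m\geq3,\qquad
\Lambda^3\C^6\tens\Lambda^3\C^6,\qquad\Delta_8^+\tens\Delta_8^-.
\]
In each, the irreducible summands have distinct dimensions (in the third they are
$1$, $35$, $175$, $189$). This contradicts $\dim C=\dim\bar C$.

So $\sigma\s\neq\s$. Since two distinct nodes share at most one factor,
$\alpha=\beta$. The factors $\s$ and $\sigma\s$ lie on two branches at $\alpha$
exchanged by $\sigma$, so $U=E$ and $R=\bar E\tens R'$. As $R$ is self-dual, $\dim
E=2$ and $C'=S^2E$. Then $R$ is orthogonal, so $R'$ is symplectic. Hence $\alpha$
is a branch node and $R'=\C^2$. This is type~11, and the proof is complete.\qed

\begin{rem}\label{r:compare}
When $\Sigma$ is a single $\sigma$-orbit, Theorem~\ref{t:class} gives the list
in~\cite[Theorem~2]{CSS}, with the following differences. We retain modules on
which $\p_0^{ss}$ acts trivially. The families called $A^{2,s}_{2k+1}$ and
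$D^{2,h}_\ell$ there need $k$ even and $\ell$ odd respectively. The family
$A^{2,h}_\ell$ violates (A1): the middle factor acts nontrivially on a summand of
$B$ in $S^2\h_\alpha$, but has both crossed nodes as neighbours. Finally, type~11
must be added. It is $B=\Lambda^2\R^2\tens\Lambda^2\R^{1,3}$ for the Lie contact
geometry of $\so(3,5)$.
\end{rem}

\section{Linearizability of block irreducible modules}\label{s:sharp}

Consider a module satisfying the ALC with tiles of types 1--10 only. Call a tile
\emph{large} if $\dim B_I>1$. For a large tile, let $\hat B_I$ be the normalized
module with the same action of $\p_0^{ss}$, and let $\lambda_I$ be the highest
weight of $\hat B_I^*$. Define subspaces of $\z\cong\z^*$ by
\[
V=\spn\Bigl\{\sum_{\alpha\in I}\alpha^0\Bigm|B_I\text{ a tile}\Bigr\},\qquad
V_0=\{\chi\in V\mid(\chi,\alpha)=0\text{ for all nodes $\alpha$ of large tiles}\}.
\]
We call $B$ \emph{balanced} if
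\begin{equation}\label{eq:bal}
V=V_0+\spn\{\lambda_I^0\mid B_I\text{ large}\}.
\end{equation}
This can be checked from the Cartan matrix. For instance, $\lambda^0\in V$ means
that, when $\lambda$ is expanded in simple roots, partners have equal
coefficients. Let $\tau$ be the involution of $\Sigma$ sending each node to its
partner.

\begin{thm}\label{t:sharp}
For a block irreducible module $B$, the following are equivalent\textup:
\begin{enumerate}
\item some orbit in $B^\times$ is linearizable\textup;
\item $B^\times$ is linearizable at every point\textup;
\item $B$ satisfies the ALC, has no tile of type \textup{11} or \textup{12}, and
is balanced.
\end{enumerate}
The balance condition holds whenever $\tau$ extends to an automorphism of the
Dynkin diagram, in particular whenever every tile has a single node.
\end{thm}

\begin{proof}
By \S\ref{ss:lin} and Theorem~\ref{t:lin}, (2) implies (1).

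Assume (3) and let $\eta=\sum\eta_I\in B^\times$. Take $W=\bigoplus\hat B_I$ and
$w=\sum\eta_I$, both summed over the large tiles, and let $X$ be the space of real
characters in $V_0$. By Proposition~\ref{p:reg}, this is a model. Suppose
$Y\in\p_0^{ss}$ and $z\in\z$, and $Y+z$ kills $\eta_I$, in either $B_I$ or $\hat
B_I$. Since $Y$ preserves $\det\eta_I\neq0$, the element $z$ acts by zero. Hence,
by~\eqref{eq:bal}, both $\eta$ and the model have stabilizer
$\{Y\in\p_0^{ss}\mid Y\eta=0\}\oplus V^\perp$. By Theorem~\ref{t:lin}, the orbit
of $\eta$ is linearizable and has dimension $\dim W+\dim V_0$.
By~\eqref{eq:bal}, $\dim V_0$ is at least the number of one-dimensional tiles. So
the orbit is open in $B$, and (2) holds.

Now assume (1). Thus the stabilizer $\fk$ of some $\eta\in B^\times$ is that of a
model $(W,w,X)$. The component of $\eta$ in $B_i$ generates $B_i$. So $\eta$ has a
nonzero component in every summand $C$, and a factor lies in $\fk$ exactly when it
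acts trivially on $B$. Therefore $B$ and $W$ have the same active factors.

We use partners as in \S\ref{ss:red}. The form $\eta$ embeds $\h_\alpha^*$,
as a $\fk$-module, in the sum of the $\h_\gamma$ over the partners $\gamma$ of
$\alpha$. With Proposition~\ref{p:reg}, this gives:
\begin{itemize}
\item[$(*)$] If $\s$ is active, $\alpha\sim\s$, and no partner of $\alpha$ is a
neighbour of $\s$, then $\fk\cap\s=0$. In that case $\s$ satisfies (ii) with $\dim
L=\dim E$.
\end{itemize}

\smallskip\emph{Step 1: distinct neighbours $\alpha,\beta$ of an active factor
$\s$ are partners.}
Suppose they are not. Assume first that $U_{\alpha,\s}\cong U_{\beta,\s}$. Then
$H=\alpha-\beta$ is orthogonal to the roots of every active factor. As $W$ is
normalized, $H$ acts trivially on $W$. It is also killed by $X$, so $H\in\fk$. The
root vector of $\alpha$ pairs nontrivially under $\eta$ with the vector of some
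root $\gamma'$ in $\h_\gamma^*$, where $\gamma\neq\beta$. Thus
$(\gamma',H)=-(\alpha,H)=-(\alpha,\alpha)$. Since $(\gamma',\beta)\leq0$, we get
$(\gamma',\alpha)\leq-(\alpha,\alpha)$. So $\alpha$ is short and $\gamma'$ is
long. The simple root $\gamma$ has coefficient one in $\gamma'$, and so is long
too. Through the support of $\gamma'$, the node $\alpha$ is therefore joined to a
long node by a path avoiding $\beta$. Likewise $\beta$ is short, and is joined to
a long node by a path avoiding $\alpha$. This is impossible, since the diagram of
this simple ideal is a chain with its long nodes at one end.

If $U_{\alpha,\s}\not\cong U_{\beta,\s}$, then $\s$ satisfies (i), and these
modules are different symmetric powers of $E$ or the half-spin modules of
$\so(8)$. In neither case can $\s$ have a third neighbour. By $(*)$, each of
$\alpha,\beta$ is its own partner. By~\eqref{eq:support},
$\C\alpha^0+\C\beta^0$ acts by scalars on $W_\s$ and trivially on the rest of $W$,
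and it is killed by $X$. So it contains a nonzero element $z$ of $\fk$. But
$z\eta=0$ gives $(z,\alpha^0)=(z,\beta^0)=0$, and hence $z=0$, a contradiction.

\smallskip\emph{Step 2: the ALC holds.}
No three nodes are pairwise partners, so an active factor has at most two
neighbours. These cannot lie in a triple. Otherwise one of them would be fixed by
$\sigma$, its unique adjacent active factor would be $\sigma$-stable, and all three
nodes would be neighbours. This proves (A1).

Let $C\leq\h_\alpha\h_\beta$. The module $\h_\alpha^*\tens C$ is irreducible
unless some $\s\sim\alpha$ acts nontrivially on $C$. This $\s$ is unique. If $C'$
is the $\s$-factor of $C$, we must show that $U_{\alpha,\s}^*\tens C'$ has two
summands.

If $\beta$ is not a neighbour of $\s$, then $C'=U_{\alpha,\s}=E$ by $(*)$, as
required. Otherwise $C'\leq U_{\alpha,\s}\tens U_{\beta,\s}$ contains a nonzero
vector fixed by $\fk\cap\s$. If both modules are $E$, then $C'$ is $S^2E$ or
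$\Lambda^2E$. If they are (half-)spin modules, then $C'$ is a nontrivial summand
of $\Lambda^\bullet\C^n$ with a vector fixed by $\so(n-1)$, so $C'=\C^n$. In these
cases (A2) holds.

It remains to exclude that one of the modules is $S^kE$ with $k\geq2$, in which
case $W_\s=E$. If $\alpha\neq\beta$, any other factor adjacent to $\alpha$ or
$\beta$ would be active. So $\h_\alpha$ and $\h_\beta$ are symmetric powers of $E$
of equal dimension, which requires two multiple edges. If $\alpha=\beta$, then $\s
w_\s=E$ shows that $\fk$ contains $\alpha^0+Y$ for some $Y\in\s$. This element has
nonzero trace on $\h_\alpha$, and so cannot preserve a nondegenerate form.

\smallskip\emph{Step 3: types \textup{11} and \textup{12} do not occur.}
In type~11 the crossed node is a neighbour of two active factors. In type~12 let
$\s=\sgl(E)$. By $(*)$, $w_\s\in E\tens L$ is invertible. As $\z$ acts on $W_\s$
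by scalars, $\fk\cap(\s\oplus\z)\leq\z$. However, $\s\oplus\z$ acts on $\h$ as
$\gl(E)\oplus\bigoplus_{\gamma\neq\alpha}\C\id_{\h_\gamma}$, and $\eta$ identifies
$E^*$ with $E'\oplus\bar E'$. So $\fk$ contains the difference of $\id_{\h_\beta}$
and a nonscalar projection of $E$. This is a contradiction.

\smallskip\emph{Step 4: $B$ is balanced.}
We identify $W$ by comparing stabilizers. For $\s=\sgl(E)$ in a tile $S^2E$ or
$\Lambda^2E$, the algebra $\fk\cap\s$ is $\so(E)$ or $\symp(E)$. In
Proposition~\ref{p:reg} these arise only from rows (b) and (c) respectively, since
the other stabilizers fix a nonzero vector of $E$. For a large tile of type~10,
$\fk$ meets $\s\oplus\s'$ nontrivially but meets each summand trivially, so
$W_\s=W_{\s'}=E\tens E'$. For $\s=\so(n)$, the modules $U_{\alpha,\s}$ determine
$W_\s=\C^n$. Thus $W\cong\bigoplus\hat B_I$.

Computing the annihilator of $\fk\cap\z$ from $\eta$ and from the model now gives
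$V=X+\spn\{\lambda_I^0\}$. Then $X\leq V_0$ by the definition of a model,
and~\eqref{eq:bal} follows.

\smallskip
Finally, suppose $\tau$ extends to an automorphism of the diagram. Then $V$ is its
fixed space in $\z$, with basis the sums $\sum_{\alpha\in I}\omega_\alpha$.
By~\eqref{eq:support}, $\lambda_I^0$ is a nonzero combination of the
$\omega_\alpha$ with $\alpha\in I$. For tiles of types 7--10, the automorphism
fixes $\lambda_I$, as one sees from the table. So $\lambda_I^0$ is always a
nonzero multiple of the basis vector belonging to $I$. The basis vectors of the
one-dimensional tiles lie in $V_0$, and~\eqref{eq:bal} holds.
\end{proof}

\begin{rem}
In the situation of Theorem~\ref{t:sharp}, the substitution is of the classical
kind. The characters of the functions $\det\eta_J$ span $V$. So, for suitable
constants $a_{IJ}$, we may take
\[
v_I=\eta_I\prod_J(\det\eta_J)^{a_{IJ}},
\]
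and the coordinates $y$ are linear combinations of the $\log\det\eta_J$. Where a
determinant is real one uses its absolute value; otherwise a local branch must be
chosen.
\end{rem}

For subriemannian metrics in the strict sense, no extra condition remains.

\begin{cor}
Let $B$ be block irreducible and contain a positive definite element. Then
$B^\times$ is linearizable if and only if $B$ satisfies the ALC.
\end{cor}

\begin{proof}
Necessity is part of Theorem~\ref{t:sharp}, so assume the ALC. If $\eta$ is
positive definite, then $\eta(\Upsilon,\bar\Upsilon)>0$ for nonzero
$\Upsilon\in\h_\alpha^*$, so $\sigma\alpha$ is a partner of $\alpha$. This excludes
type~12. In type~11, averaging would produce a nonzero vector of $S^2\C^2$ fixed
by $\su(2)\leq\sgl(2,\C)$, so this is excluded too. Finally $\tau=\sigma|_\Sigma$,
so $B$ is balanced.
\end{proof}

For one crossed node, we can also dispense with block irreducibility.

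\begin{cor}
Let $\h$ be absolutely irreducible, and let $\eta\in S^2\h$ be nondegenerate with
linearizable orbit. Then $\eta$ lies in a tile of one of the types \textup{1--6},
or in the sum of the two tiles of $(\tC_4;2)$.
\end{cor}

\begin{proof}
If the model has no active factor, then $\eta$ spans a tile of type~1. Otherwise
it has exactly one, say $\s$, and $\eta=b\tens r$, where $b\in U\tens U$ is fixed
by $\fk\cap\s$ but not by $\s$. The trace argument in Step~2 above shows that $U$
is $E$ or $\Delta_n$. In the first case $b$ lies in $S^2E$ or $\Lambda^2E$,
according to the symmetry of $r$. In the second, $b\in\C\oplus\C^n$, with nonzero
component in $\C^n$. The enumeration in \S\ref{ss:irred} completes the proof.
\end{proof}

\section{Examples}\label{s:ex}

In the first four cases $\g$ is split, and we write $\h_j$ for $\h_{\alpha_j}$.

\begin{case}[$\tA_\ell;1,2$]
For path geometries with $\ell\geq3$, the summand $\h_1$ is a line and $\h_2=E$.
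The module $B=S^2\h_1\oplus S^2E$ describes all metrics for which the two
subbundles of $\cH$ are orthogonal. Its tiles have one node each, so the problem is
linearizable. Here $V_0=\C\omega_1$, and~\eqref{eq:linear} consists of a first BGG
equation and the condition that a density be parallel along $\cH_2$. This is the
case for which the procedure of~\cite{CSS} is said to fail in the closing remark
of that paper.
\end{case}

\begin{case}[exceptional types]
For $(\tF_4;2,3)$ we have $\h=E\oplus E'$ with both summands of dimension two, and
$B=S^2E\oplus S^2E'$ consists of two tiles of type~2. For $(\tE_8;6,7)$ we have
$\h=\Delta_{10}\oplus\C^2$, and $B=\C^{10}\oplus S^2\C^2$ consists of tiles of
types 6 and~2. Both problems are linearizable.
\end{case}

The strong ALC of~\cite{CSS} asks that, whenever a block $\h_i$ has two nodes, some
automorphism of the marked diagram exchanges them. The next two cases compare it
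with Theorem~\ref{t:sharp}.

\begin{case}[$\tB_4;2,3,4$]
Let $B=S^2\h_2\oplus\h_3\h_4$, with tiles of types 2 and 10. The diagram has no
symmetry, so the strong ALC fails. But $V=\spn\{\omega_2,\omega_3\}$ and
$V_0=\C\omega_3$, while $\lambda^0_{\{2\}}$ is a nonzero multiple of $\omega_2$.
So $B$ is balanced, and the problem is linearizable.
\end{case}

\begin{case}[$\tA_6;2,3,4,5$]
Let $B=S^2\h_2\oplus\h_3\h_4\oplus S^2\h_5$. The strong ALC holds, using the
reflection of the diagram. Again $\lambda^0_{\{2\}}$ is a nonzero multiple of
$\omega_2$, but now the coefficients of $\alpha_3$ and $\alpha_4$ in $\omega_2$ are
$\frac87$ and $\frac67$. So $B$ is not balanced, and no change of the unknown
linearizes the equation. Thus the strong ALC does not suffice for the final
rescaling in the proof of~\cite[Theorem~1]{CSS}.
\end{case}

Theorem~\ref{t:lin} also applies beyond block irreducible modules.

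\begin{case}[free CR distributions]
Let $\g=\su(k,k+1)$ with $k\geq2$ and the two middle nodes crossed. The real
algebra $\p_0=\gl(k,\C)$ acts on $\h=\C^k$. Let $W$ be the sum of $k$ normalized
copies of $\h$, let $w$ be a complex basis, and let $X=0$. This is a model with
zero stabilizer. The positive definite forms $\sum|z_j|^2+\operatorname{Re}\sum
t_jz_j^2$, with distinct $t_j\in(0,1)$, also have zero stabilizer. So the
metrizability problem is linearizable for generic algebraic types of subriemannian
metric, although these are neither hermitian nor complex bilinear.
\end{case}

\end{document}
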